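# Explicit height bounds for rational points on curves, in and beyond the Manin–Dem'janenko range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia-Fritz and Pasten bounded explicitly the height of rational points on curves with enough automorphisms. We show that their hypothesis implies that of Manin and Dem'janenko. Under the latter we prove an explicit bound, linear in the stable Faltings height. We then use Galois conjugates of the curve to go beyond this range. For suitable curves in $E^N$ over a Galois field of degree $d$, the classical condition $\operatorname{rank}\le N-1$ becomes $\operatorname{rank}\le 2N-2$ with an explicit bound, and $\operatorname{rank}\le d(N-1)$ with a computable one.

## 1. Introduction

Throughout, $X$ is a smooth, projective, geometrically connected curve of genus $g\ge2$ over a number field $K$, with Jacobian $J$ and canonical class $\omega$. Let $|x|^2=\langle x,x\rangle$ be the absolute Néron–Tate height attached to twice the theta divisor. Put
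$$x_P=P-\frac{\omega}{2g-2}\in J(\bar{\mathbb Q})\otimes\mathbb Q,\qquad h(P)=|x_P|^2 .$$
The height $\hat h(j(P))$ of [GFP] equals $4(g-1)^2[K:\mathbb Q]\,h(P)$.

Let $h_F$ be the stable Faltings height, normalized by $\|\alpha\|^2=2^{-g}|\int\alpha\wedge\bar\alpha|$, and set
$$\Lambda(X)=12h_F(J)+3g\log g+21g .$$

### Previous results

**Automorphisms.** Let $H\le \operatorname{Aut}_K(X)$ have order $n\ge3$, and let $r=\operatorname{rank}J(K)$. Let $\theta(r,n)$ be the largest possible minimal angle between $n$ unit vectors in $\mathbb R^r$. Garcia-Fritz and Pasten [GFP] bound $h(P)$ explicitly, for $P\in X(K)$ with trivial stabilizer, when
$$\cos\theta(r,n)>1/g.\tag{GP}$$
Their bound involves Faltings' $\delta$-invariants and the minimal regular model. Prakash [Pr] gives variants that use the action of $H$ on the Mordell–Weil lattice. Both papers rest on Mumford's gap principle.

**Manin–Dem'janenko.** This method [Se, §5.2] is effective when, for some abelian variety $A/K$,
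$$\operatorname{rank}\operatorname{Hom}_K(J,A)>\operatorname{rank}A(K).\tag{MD}$$
Checcoli, Veneziano and Viada [CVV, VV] made it explicit for transverse curves in $E^N$, with $E$ elliptic, and points of rank at most $N-1$. Parent [Pa] uses Arakelov theory and rank-zero quotients to bound heights on modular curves.

Bounded height on intersections with algebraic subgroups is known qualitatively by work of Rémond [Ré] and Habegger [Ha]. Habegger's theorem says nothing about a product of several curves in the product of their Jacobians, because such a product is covered by anomalous subvarieties.

**Other methods.** Modularity [Al, FK] treats different classes of curves. Chabauty's method over number fields [Si] and the explicit uniform Mordell theorem [YYZ] do not bound heights.

### New results

**Theorem 1.** *Let $P\in X(\bar{\mathbb Q})$. Suppose that $x_P\in B(\bar{\mathbb Q})\otimes\mathbb Q$ for an abelian subvariety $B\subsetneq J_{\bar{\mathbb Q}}$. Then*
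$$h(P)\le g\,\frac{\dim B}{\operatorname{codim}B}\,\Lambda(X).$$
*If $X$ is hyperelliptic, the bound can be halved.*

*Moreover, (GP) implies (MD), and (MD) implies $h(P)\le g(g-1)\Lambda(X)$ for all $P\in X(K)$.*

The bound needs no automorphisms, no stabilizer condition and no regular model. It is independent of $K$ and of the degrees of the maps involved. The implication (GP) ⇒ (MD) settles the comparison raised in [GFP, §1.3].

The next results go beyond (MD).

**Theorem 2.** *Let $X_1,X_2$ be curves of genus $g$, and let $P_j\in X_j(\bar{\mathbb Q})$ satisfy $h(P_1)=h(P_2)$. Suppose that $(x_{P_1},x_{P_2})\in B(\bar{\mathbb Q})\otimes\mathbb Q$ for an abelian subvariety $B\subset J_1\times J_2$ of codimension at least $2$. Then at least one of the following holds.*

1. *$h(P_1)\le 10^{10}g^{12g+5}\max_j\Lambda(X_j)$.*
2. *$f_1(P_1)=f_2(P_2)$ for some nonconstant maps $f_j:X_j\to Y$ over $\bar{\mathbb Q}$, where $Y$ has genus at least $2$.*

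**Corollary 3.** *Let $\gamma$ be an automorphism of $K$. Let $A$ be a $K$-simple abelian variety defined over the fixed field of $\gamma$. Let $N$ and $r$ be the dimensions of $\operatorname{Hom}_K(J,A)_{\mathbb Q}$ and $A(K)_{\mathbb Q}$ over $\operatorname{End}_K(A)_{\mathbb Q}$. Suppose that*
$$(2N-r)\dim A\ge2,$$
*and that $X$ and $X^\gamma$ do not cover a common curve of genus at least $2$ over $\bar{\mathbb Q}$. Then $h(P)\le10^{10}g^{12g+5}\Lambda(X)$ for all $P\in X(K)$.*

For this $A$, (MD) requires $r\le N-1$. Corollary 3 allows $r\le 2N-2$, and $r\le 2N-1$ if $\dim A\ge2$. Section 7 gives a curve to which it applies although (MD) fails for every abelian variety.

To use all conjugates, let $K/k$ be Galois with group $\mathcal G$ of order $d\ge2$, and fix $K\subset\mathbb C$. Let $A/k$ be an abelian variety, let $f:X\to A^N$ be a $K$-morphism, and put $\Omega=H^0(A^N_{\mathbb C},\Omega^1)$. The group $\mathcal G$ permutes the factors of $\Omega^{\mathcal G}$ by left translation. Elements of $\Omega^{\mathcal G}$ pull back to $1$-forms on $\prod_\gamma X^\gamma$.

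Call $f$ *general* if no $\mathcal G$-stable subspace $W\subset\Omega^{\mathcal G}$ with $\dim W\ge d$ vanishes along a nonconstant holomorphic arc in $\prod_\gamma X^\gamma$.

**Theorem 4.** *Suppose that $f$ is general and that $(dN-\operatorname{rank}A(K))\dim A\ge d$. Then all $P\in X(K)$ satisfy*
$$h(P)\le 2d\cdot d!\,(4g)^d\,\varepsilon^{-d-1}\Lambda(X),$$
*where $\varepsilon>0$ is an ampleness threshold on $\prod_\gamma X^\gamma$ that can be computed from the data.*

*Complete intersection curves in $A^N$ of large degree are general for a Zariski dense open set of parameters (Proposition 10).*

For an elliptic curve $A=E$, the rank condition reads $\operatorname{rank}E(K)\le[K:k](N-1)$.

**Limitations.** The constant in Theorem 2 is large, and we give no closed formula for $\varepsilon$. Under (GP) we do not claim that the constant of Theorem 1 always improves that of [GFP], although it does for their example (§7).

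**Sources of ideas.** The dimension count with Galois conjugates is the analogue for heights of the one in Siksek's method [Si]. The compactness argument in §6 follows Habegger [Ha].

## 2. Arakelov-theoretic input

We work over a number field $K'$ over which all the data are defined and the curves are semistable. Heights and intersection numbers are divided by $[K':\mathbb Q]$, and $n_v$ are the corresponding weights of the places. Line bundles have rational coefficients and are written additively.

A *Néron–Tate bundle* is a pullback of a nef symmetric line bundle on an abelian variety, with its canonical adelic metric. Every Rosati-symmetric $\varphi\ge0$ in $\operatorname{End}(J)_{\mathbb Q}$ gives a Néron–Tate bundle $\bar L_\varphi$ on $X$. Its height function is $\langle x_P,\varphi x_P\rangle$ and its degree is $\operatorname{Tr}(\varphi\mid H^1)$. Put $\bar\Theta=\bar L_1$.

We use the following known facts.

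**(A1) Admissible metrics** [Z1; Y2, Appendix A]. At each place $v$, the complex or Berkovich analytic curve carries a probability measure $\mu_v$ and a symmetric Green function $G_v$. The latter has a logarithmic pole $+\infty$ on the diagonal, and $\int G_v(P,\cdot)\mu_v=0$.

The bundle $\bar P=\mathcal O(P)$, metrized by $-\log\|1\|_v=G_v(P,\cdot)$, has curvature $\mu_v$. The admissible bundle $\bar\omega$ has curvature $(2g-2)\mu_v$, and the residue map is an isometry. Thus $h_{\bar\omega}(P)=\bar P\cdot\bar\omega=-\bar P^2$. The bundle $\bar\Theta$ has class $\frac g{g-1}\omega$ and curvature $2g\mu_v$. For integrable $\bar L$,
$$\bar L\cdot\bar P=h_{\bar L}(P)+\sum_v n_v\int G_v(P,\cdot)\,c_1(\bar L)_v.$$

At a finite place, $G_v$ is the sum of a nonnegative intersection multiplicity and the Green function $G^{\rm gr}$ of the reduction graph. The kernel $G^{\rm gr}$ is positive semidefinite and has $\mu_v$-mean zero in each variable. The quantity $G^{\rm gr}(p,p)+G^{\rm gr}(q,q)-2G^{\rm gr}(p,q)$ is the effective resistance, so it is at most the total length $\delta_v$ of the graph.

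**(A2) Hodge index theorem** [Z1, YZ]. Let $\bar M,\bar M'$ be integrable of degree zero, with classes $\ell,\ell'$. Then $\bar M^2\le-|\ell|^2$. If $\bar M'$ has zero curvature at all places, then $\bar M\cdot\bar M'=-\langle\ell,\ell'\rangle$.

**(A3) Positivity** [Z2]. Néron–Tate bundles are semipositive and have nonnegative intersection numbers. The essential minimum of $h$ on $X$ is at most $\bar\Theta^2/2g$.

**(A4) Small sections.** For a nonzero section $s$ put $\lambda(s)=-\sum_vn_v\log\|s\|_{v,\sup}$. Let $\bar L_1',\bar L_2'$ be Néron–Tate bundles on a product of $d$ curves. Along a sequence of arbitrarily divisible $n\to\infty$, the space $H^0(n(L_1'-L_2'))$ has a $K'$-basis $(s_i)$ with
$$\sum_i\lambda(s_i)\ge\frac{(\bar L_1')^{d+1}-(d+1)(\bar L_1')^d\bar L_2'}{(d+1)!}\,n^{d+1}-o(n^{d+1}).$$
This is Yuan's lower bound for $\chi_{\sup}$ [Y1, Theorem 2.2], combined with Minkowski's second theorem. To apply Yuan's theorem, add a small ample Néron–Tate bundle to both bundles and approximate the metrics uniformly by ample models.

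**(A5) Noether's formula and Wilms' bounds** [MB1, Z1, W]. We have $\bar\omega^2\ge0$ and
$$\bar\omega^2+\sum_{v\nmid\infty}n_v\delta_v+\sum_{v\mid\infty}n_v\delta(X_v)\le12h_F(J)+4g\log2\pi.$$
At archimedean places, $\delta(X_v)>-2g\log(2\pi^4)$ and
$$-G_v<\frac{\max(6,g+1)}{24g}\delta(X_v)+\frac34g\log g+4.$$

Put $w=\bar\omega^2/(4g(g-1))$. Applying (A2) to $\bar P-\bar\omega/(2g-2)$ gives the first identity below. By (A1), $\bar\Theta-\frac g{g-1}\bar\omega$ is numerically a constant, and the first identity shows that this constant is $-\frac g{g-1}w$. This gives the second:
$$h_{\bar\omega}(P)=\Big(1-\frac1g\Big)h(P)+w,\qquad \bar\Theta^2=4g^2w.\tag{1}$$

Set $\Gamma_v=\sup(-G_v)$ for $v\mid\infty$ and $\Gamma_v=\delta_v/4$ for $v\nmid\infty$. Let $\Gamma=\sum_v n_v\Gamma_v$.

**Lemma 5.** *We have $G_v\ge-\Gamma_v$ at all places, $G^{\rm gr}(p,p)\le4\Gamma_v$ at finite places, and $\bar\omega^2+4\Gamma\le\Lambda(X)$.*

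*Proof.* Semidefiniteness gives $G^{\rm gr}(p,p)+G^{\rm gr}(q,q)\ge-2G^{\rm gr}(p,q)$. The resistance bound then gives $-4G^{\rm gr}(p,q)\le\delta_v$. Integrating the resistance bound in $q$ gives $G^{\rm gr}(p,p)\le\delta_v$.

For $v\mid\infty$ put $\delta_v^+=\delta(X_v)+2g\log(2\pi^4)>0$. By (A5),
$$4\Gamma_v\le\delta_v^+-2\log(2\pi^4)+3g\log g+16\le\delta_v^++3g\log g+5.5.$$
Hence
$$\bar\omega^2+4\Gamma\le12h_F(J)+6g\log(2\pi^2)+3g\log g+5.5\le\Lambda(X).\qquad\square$$

## 3. Proof of Theorem 1

**Proposition 6.** *Let $\varphi\in\operatorname{End}(J)_{\mathbb Q}$ be symmetric with $0\le\varphi\le1$, and put $t=\operatorname{Tr}(\varphi\mid H^1)/2g$. There is $\ell\in J(\bar{\mathbb Q})_{\mathbb Q}$ with $|\ell|^2\le4g^2w\,t(1-t)$ such that, for all $P$,*
$$\langle x_P,\varphi x_P\rangle-t\,h(P)\ge-\langle\ell,x_P\rangle-gwt-2g(1-t)\Gamma.\tag{2}$$
*If $X$ is hyperelliptic, then $\ell=0$. In all cases,*
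$$\big|\langle x_P,\varphi x_P\rangle-t\,h(P)\big|\le\sqrt{\Lambda h(P)/2}+g\Lambda/2.\tag{3}$$

*Proof.* We may assume $0<t<1$. The bundle $\bar M=\bar L_\varphi-t\bar\Theta$ has degree zero. Let $\ell$ be its class, and put
$$m=\frac{\bar M\cdot\bar\omega}{2g-2}=\frac{\bar M\cdot\bar\Theta}{2g}.$$
Both $t\bar\Theta+\bar M$ and $(1-t)\bar\Theta-\bar M$ are Néron–Tate bundles. By (A3) and (1),
$$4g^2wt^2+4gtm+\bar M^2\ge0,\qquad 4g^2w(1-t)^2-4g(1-t)m+\bar M^2\ge0.$$
Since $\bar M^2\le0$, the first inequality gives $m\ge-gwt$. Adding the two with weights $1-t$ and $t$ gives
$$|\ell|^2\le-\bar M^2\le4g^2w\,t(1-t).$$

By (A2), $\bar M\cdot\bar P=m-\langle\ell,x_P\rangle$. The measure $c_1(\bar M)_v$ has mass zero and is at most $2g(1-t)\mu_v$. Since $G_v+\Gamma_v\ge0$,
$$\int G_v(P,\cdot)\,c_1(\bar M)_v=\int\big(G_v(P,\cdot)+\Gamma_v\big)\,c_1(\bar M)_v\le2g(1-t)\Gamma_v.$$
The left side of (2) is $h_{\bar M}(P)$, so (2) follows from (A1).

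A hyperelliptic involution sends $x_P$ to $-x_P$. It therefore fixes the classes of $L_\varphi$ and $\Theta$, and so fixes $\ell$. It acts as $-1$ on $J$, so $\ell=0$.

Finally, $|\ell|^2\le g^2w\le\Lambda/2$ and $gw+2g\Gamma\le g\Lambda/2$. Applying (2) to $\varphi$ and to $1-\varphi$ gives (3). ∎

*Proof of the bounds in Theorem 1.* We may assume $B\ne0$. Let $\varphi$ be the orthogonal projector with kernel $B$. Then $\varphi x_P=0$ and
$$\rho:=\frac{1-t}t=\frac{\dim B}{\operatorname{codim}B}\ge\frac1{g-1}.$$
Inequality (2) gives
$$h(P)\le\frac{|\ell|}t\sqrt{h(P)}+gw+2g\rho\Gamma.$$
If $X$ is hyperelliptic, this yields $h(P)\le\rho\bar\omega^2/4+2g\rho\Gamma\le g\rho\Lambda/2$.

Otherwise $g\ge3$. The first term on the right is at most $h(P)/2+2g^2w\rho$, so
$$h(P)\le4g^2w\rho+2gw+4g\rho\Gamma\le\rho\Big(\frac g{g-1}+\frac12\Big)\bar\omega^2+4g\rho\Gamma\le g\rho\Lambda.$$

Under (MD), for $P\in X(K)$ the evaluation map $\operatorname{Hom}_K(J,A)_{\mathbb Q}\to A(K)_{\mathbb Q}$ at $x_P$ is not injective. So $x_P$ lies in $B(\bar{\mathbb Q})_{\mathbb Q}$ for a proper $B$, and $\rho\le g-1$. ∎

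It remains to prove (GP) ⇒ (MD). Applied to an $H$-orbit, (GP) implies the following condition, which is what the gap principle needs:

$(*)$ For every unit vector $v\in J(K)\otimes\mathbb R$ there is $\sigma\in H\setminus\{1\}$ with $\langle v,\sigma v\rangle>1/g$.

**Proposition 7.** *Condition $(*)$ implies (MD).*

*Proof.* Write $J\sim\prod A_i^{N_i}$, with the $A_i$ simple and pairwise non-isogenous over $K$. If (MD) fails, each $A_i(K)_{\mathbb Q}$ contains $N_i$ elements independent over $\operatorname{End}_K(A_i)_{\mathbb Q}$. Together they form a point of $J(K)_{\mathbb Q}$ with zero annihilator in $\operatorname{End}_K(J)_{\mathbb Q}$. Hence $\mathcal E=\operatorname{End}_K(J)_{\mathbb R}$ embeds in $J(K)_{\mathbb R}$ as an $H$-module.

Give $\mathcal E$ the $H$-invariant inner product $\operatorname{Tr}(\varphi\psi^\dagger\mid H^1)/2g$. By polar decomposition, the embedding can be replaced by an equivariant isometric one. Let $v$ be the image of $1$. It is a unit vector, and for $\sigma\ne1$ the Lefschetz formula gives
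$$\langle v,\sigma v\rangle=\frac{2-\#\operatorname{Fix}(\sigma)}{2g}\le\frac1g.$$
So $(*)$ fails. ∎

## 4. An explicit height inequality on a product of curves

Let $S=X_1\times\dots\times X_d$, where $d\ge2$ and all the curves have genus $g$. Put $\Lambda=\max_j\Lambda(X_j)$. For $z=(P_j)\in S(\bar{\mathbb Q})$ write $x=(x_{P_j})$, so that $|x|^2=\sum_j h(P_j)$.

Let $\pi\in\operatorname{End}(\prod J_j)_{\mathbb Q}$ be symmetric with $0\le\pi\le1$. Let $\bar D$ and $\bar\Theta_S$ be the Néron–Tate bundles on $S$ with heights $\langle x,\pi x\rangle$ and $|x|^2$. Then $\bar\Theta_S-\bar D$ is also a Néron–Tate bundle.

**Proposition 8.** *Let $0<\varepsilon\le1/2$ be rational. If $z$ is not in the stable base locus of $D-2\varepsilon\Theta_S$, then*
$$\frac\varepsilon2|x|^2\le\langle x,\pi x\rangle+d^2\,d!\,(4g/\varepsilon)^d\Lambda.$$

Arithmetic bigness alone would give such an inequality outside an uncontrolled closed set. To reach every point outside the geometric base locus, we find a small section that vanishes to low order at $z$.

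Put $\bar L=\bar D-\varepsilon\bar\Theta_S$, and let $n$ be sufficiently divisible.

**Lemma 9.** *If $0\ne s\in H^0(S,nL)$ has multiplicity $m$ at $z$, then*
$$\lambda(s)\le n\,h_{\bar L}(z)+m(|x|^2+\Lambda)+ngd\Lambda/2.$$

*Proof.* Choose a nonzero coefficient of the leading Taylor form of $s$:
$$c\in nL|_z\otimes\bigotimes_j\omega_{X_j}^{\otimes i_j}|_{P_j},\qquad\sum_j i_j=m.$$
We claim that
$$\log\|c\|_v-\log\|s\|_{v,\sup}\le\begin{cases}4\sum_ji_j\Gamma_v(X_j)&\text{if }v\nmid\infty,\\[2pt] 2gn\sum_j\Gamma_v(X_j)&\text{if }v\mid\infty.\end{cases}\tag{4}$$
By the definition of heights,
$$-\sum_v n_v\log\|c\|_v=nh_{\bar L}(z)+\sum_j i_jh_{\bar\omega}(P_j).$$
So (4), (1) and Lemma 5 imply the lemma.

*Finite places.* The residue class of $P_j$ in the minimal regular model is an open unit disc, with a coordinate $t_j$ centred at $P_j$. On this disc,
$$G_v(P_j,\cdot)=-\log|t_j|+G^{\rm gr}(p_j,p_j),$$
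where $p_j$ is the vertex to which $P_j$ reduces. Hence $\log\|dt_j\|_v\le4\Gamma_v(X_j)$ at $P_j$.

By the Néron mapping property, the product of these discs maps into a single residue class of the Néron model of $\prod J_j$. On such a class the canonical metric is a constant multiple of a model metric (Néron; see [MB2]). So $nL$ has a trivialization of constant norm on the polydisc. The ultrametric Cauchy inequality now gives (4).

*Archimedean places.* Normalize $\|s\|_{\sup}=1$. Since $G_v(P_j,\cdot)$ has mean zero, there is $R_j$ with $G_v(P_j,R_j)\le0$. Put
$$\tau_j=G_v(R_j,\cdot)-G_v(P_j,\cdot),\qquad U_j=\{\tau_j<0\}.$$
The function $\tau_j$ is harmonic away from $P_j$ and $R_j$. By the maximum principle $U_j$ is connected, and $-\tau_j$ is its Dirichlet Green function with pole $P_j$.

Let $q_j\ge0$ be the Green potential of $\mu_v$ on $U_j$, so that $dd^cq_j=-\mu_v$. Then
$$q_j(P_j)=\int_{U_j}(-\tau_j)\,\mu_v\le\int_{X_j}\big(G_v(P_j,\cdot)+\Gamma_v(X_j)\big)\mu_v=\Gamma_v(X_j).$$
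The bundle $\bar\Theta_S-\bar L$ is semipositive. Therefore
$$u=\log\|s\|-2gn\sum_j q_j$$
is plurisubharmonic on $U=\prod U_j$, and $u\le0$.

Put $\tau=\max_j\tau_j$. We claim that $u\le m\tau$. This is the product property of pluricomplex Green functions, and we recall the argument. Assume $m>0$ and take $0<m'<m$. The function $u-m'\tau$ tends to $-\infty$ at $z$ and has upper limit at most $0$ on $\partial U$.

Suppose it is positive somewhere. Among the points where it attains its maximum, choose $y$ with $\tau(y)$ largest. For each $j$ with $y_j\ne P_j$, write $\tau_j=\tau_j(y_j)+\operatorname{Re}\zeta_j^{e_j}$ in a local coordinate $\zeta_j$. Let $e=\prod e_j$. Consider the arc $\zeta_j=\zeta^{e/e_j}$, with the other coordinates fixed. On this arc $\tau=\tau(y)+\operatorname{Re}\zeta^e$ is harmonic. So $u-m'\tau$ is subharmonic there and has an interior maximum, hence is constant. But $\tau$ takes values larger than $\tau(y)$ on the arc, which contradicts the choice of $y$. Letting $m'\to m$ proves the claim.

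Now choose coordinates $t_j$ at $P_j$ with $\|dt_j\|=1$ at $P_j$. Then $\tau_j\le\log|t_j|+o(1)$. So the leading form of $s$ has norm at most $\exp\big(2gn\sum_j\Gamma_v(X_j)\big)$ on the unit polydisc. Cauchy's inequality gives (4). ∎

*Proof of Proposition 8.* Put $V=H^0(S,nL)$ and $\beta=\sum_j2g\,w(X_j)\le d\Lambda/2$. Since $\Theta_S-L$ is ample,
$$\dim V\le h^0(n\Theta_S)\le(2gn)^d.$$

If $s\in V$ does not vanish at $y$, then $\lambda(s)\le nh_{\bar L}(y)\le nh_{\bar\Theta_S}(y)$. By (A3) and (1), the essential minimum of $h_{\bar\Theta_S}$ is at most $\beta$. Hence
$$\lambda(s)\le n\beta\qquad\text{for all }0\ne s\in V.\tag{5}$$
Also $\bar D^{d+1}\ge0$ and
$$\bar D^d\,\bar\Theta_S\le\bar\Theta_S^{d+1}=(d+1)!\,(2g)^d\beta/2.$$
By (A4), $V$ has a basis with
$$\sum_i\lambda(s_i)\ge-\tfrac12(d+1)\varepsilon\,n\beta\,(2gn)^d-o(n^{d+1}).\tag{6}$$

Let $m_0=\varepsilon n/2$. By hypothesis, $n(D-2\varepsilon\Theta_S)$ has a section that is nonzero at $z$. The bundle $n\varepsilon\Theta_S$ is a box product of bundles of degree $2g\varepsilon n$, so it separates $m_0$-jets for large $n$. Thus $V$ separates $m_0$-jets at $z$.

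It follows that the sections of multiplicity greater than $m_0$ form a subspace of codimension at least $m_0^d/d!$. So at least $m_0^d/d!$ of the $s_i$ have multiplicity at most $m_0$. Bound the other terms of (6) by (5). We obtain a section $s$ of multiplicity at most $m_0$ with
$$\frac{\lambda(s)}n\ge-d!\Big(\frac{4g}\varepsilon\Big)^d\beta\Big(1+\frac{(d+1)\varepsilon}2\Big)-o(1)\ge-\frac{d^2d!}2\Big(\frac{4g}\varepsilon\Big)^d\Lambda-o(1).$$
On the other hand, Lemma 9 gives
$$\frac{\lambda(s)}n\le\langle x,\pi x\rangle-\frac\varepsilon2|x|^2+\frac{\varepsilon+gd}2\Lambda.$$
Since $\varepsilon+gd\le d^2d!(4g/\varepsilon)^d$, letting $n\to\infty$ finishes the proof. ∎

## 5. Proof of Theorem 2 and Corollary 3

Let $\pi$ be the orthogonal projector of $J_1\times J_2$ with kernel $B$. Let $b=\operatorname{codim}B$, so that $2\le b\le2g$. Write $h=h(P_1)=h(P_2)$, and keep the notation of §4.

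Give $\Omega_j=H^0(X_{j,\mathbb C},\Omega^1)$ the norm $\|u\|^2=\frac i2\int u\wedge\bar u$. Let $W\subset\Omega_1\oplus\Omega_2$ be the space of forms vanishing on $B$. By the spectral theorem, $W$ has an orthonormal basis $\psi_k=(u_k,v_k)$, $1\le k\le b$, in which the $u_k$ are pairwise orthogonal and so are the $v_k$. Put
$$\alpha_1=\sum_k\|u_k\|^2,\qquad \alpha_2=\sum_k\|v_k\|^2=b-\alpha_1.$$

**Step 1: reduction to the balanced case.** Let $\varphi_1,\varphi_2$ be the diagonal blocks of $\pi$. Their normalized traces are $\alpha_1/g$ and $\alpha_2/g$. Since $\pi(x_{P_1},0)=-\pi(0,x_{P_2})$,
$$\langle x_{P_1},\varphi_1x_{P_1}\rangle=\langle x_{P_2},\varphi_2x_{P_2}\rangle.$$
By (3), $|\alpha_1-\alpha_2|\,h\le g\sqrt{2\Lambda h}+g^2\Lambda$. If $|\alpha_1-\alpha_2|\ge1$, then $h\le4g^2\Lambda$ and we are done. So assume $|\alpha_1-\alpha_2|\le b/2$, which gives $\alpha_1\alpha_2\ge3b^2/16$.

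Let $F$ be the sum of the two fibre classes, so that $\Theta_S\equiv2gF$. The class of $D$ is represented by $i\sum_k\psi_k\wedge\bar\psi_k$. Hence $D\cdot F=2b$. Using $\sum_k\|u_k\|^4\ge\alpha_1^2/b$, we also get
$$D^2=8\sum_{k\ne l}\|u_k\|^2\|v_l\|^2\ge8\alpha_1\alpha_2\Big(1-\frac1b\Big)\ge\frac{3b^2}4.$$

**Step 2: curves in the base locus have small degree.** Put $\eta=g^{-4g}/100$ and $D'=D-\eta F$. Then
$$D'^2\ge D^2-4\eta b\ge b^2/2,\qquad D'\cdot F>0,$$
so $D'$ is big. Let $D'=Z+Z^-$ be its Zariski decomposition, with $Z$ nef. Since $D'^2\le Z^2=\operatorname{vol}(D')\le D^2$,
$$Z^2\ge b^2/2,\qquad Z\cdot F\le2b,\qquad-(Z^-)^2=Z^2-D'^2\le8\eta g.$$

The stable base locus of any bundle numerically equivalent to $D'$ lies in the augmented base locus of $D'$. The latter is the union of the irreducible curves $C$ with $Z\cdot C=0$ [ELMNP, Example 1.11].

Fix such a $C$. The intersection form is negative definite on $Z^\perp$, so $C^2<0$ and $C$ is not a fibre. Let $p_j:\tilde C\to X_j$ be the projections from its normalization. Let $d_j\ge1$ be their degrees, and put $\kappa=d_1+d_2=F\cdot C$. Adjunction and Riemann–Hurwitz give $C^2+(2g-2)\kappa\ge(2g-2)\max_j d_j$. That is,
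$$-C^2\le(2g-2)\min_j d_j\le g\kappa.\tag{7}$$

The orthogonal projection $F'$ of $F$ to $Z^\perp$ satisfies $-F'^2=(F\cdot Z)^2/Z^2-2\le6$. Cauchy–Schwarz on $Z^\perp$ gives $\kappa^2\le-6C^2$. With (7), this yields $\kappa\le6g$ and $-C^2\le6g^2$. A second use of Cauchy–Schwarz gives
$$D\cdot C=Z^-\cdot C+\eta\kappa\le\sqrt{48\eta g^3}+6g\eta\le8g^{3/2}\sqrt\eta.\tag{8}$$

**Step 3: the projections of $C$ share two differentials.** Let $s_1\ge\dots\ge s_g$ be the singular values of $T=p_{1*}p_2^*:\Omega_2\to\Omega_1$. Put $\Delta_i=d_1d_2-s_i^2\ge0$.

The Hermitian form $Q(u,v)=\|p_1^*u+p_2^*v\|^2$ is the orthogonal sum of the blocks
$$\begin{pmatrix}d_1&s_i\\ s_i&d_2\end{pmatrix}.$$
The smaller eigenvalue of the $i$-th block lies in $[\Delta_i/\kappa,\kappa/2]$, and the larger is at least $\kappa/2$. Since $b\ge2$, the trace of $Q$ on $W$ is at least the sum of the two smallest eigenvalues of $Q$. Hence
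$$D\cdot C=2\sum_kQ(\psi_k)\ge2(\Delta_1+\Delta_2)/\kappa.$$
By (8),
$$\Delta_1+\Delta_2\le24g^{5/2}\sqrt\eta<g^{4-2g}\le1.\tag{9}$$

The Künneth formula gives $C^2=2d_1d_2-2\sum_i s_i^2$, so $C^2<2-2d_1d_2$ by (9). With (7) and integrality, this gives $d_1d_2\le(g-1)\min_j d_j$. Hence $d_1,d_2<g$, and every $\Delta_i$ is less than $g^2$.

The $\Delta_i$, each counted twice, are the eigenvalues on $H^1$ of the integral endomorphism $d_1d_2-T^\dagger T$ of $J_2$. So the product of the nonzero $\Delta_i$ is at least $1$. If $\Delta_2>0$, this product is at most $\Delta_2\,g^{2g-4}$, which is less than $1$ by (9). Therefore $\Delta_1=\Delta_2=0$.

**Step 4: the common quotient.** We argue as in the Castelnuovo–de Franchis theorem. By Step 3, the space $p_1^*\Omega_1\cap p_2^*\Omega_2$ contains two independent forms $\chi_1,\chi_2$, which we may take over $\bar{\mathbb Q}$. The field
$$p_1^*\bar{\mathbb Q}(X_1)\cap p_2^*\bar{\mathbb Q}(X_2)$$
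contains the nonconstant function $\phi=\chi_1/\chi_2$ and the functions $\chi_k/d\phi$. So it is the function field of a smooth projective curve $Y$ to which both forms descend. They are regular on $Y$ because their pullbacks are regular. Thus $Y$ has genus at least $2$, and the induced maps $f_j:X_j\to Y$ satisfy $f_1p_1=f_2p_2$.

So if $z=(P_1,P_2)$ lies on such a curve $C$, the second alternative of Theorem 2 holds. Otherwise Proposition 8 applies with $\varepsilon=\eta/4g$. Since $\pi x=0$ and $|x|^2=2h$, it gives
$$h\le128g^2\varepsilon^{-3}\Lambda=8192\cdot10^6\,g^{12g+5}\Lambda.\qquad\square$$

*Proof of Corollary 3.* We have $h(\gamma P)=h(P)$ and $\Lambda(X^\gamma)=\Lambda(X)$. The space $\operatorname{Hom}_K(J\times J^\gamma,A)_{\mathbb Q}$ has dimension $2N$ over the division algebra $\operatorname{End}_K(A)_{\mathbb Q}$. Evaluation at $(x_P,x_{\gamma P})$ maps it linearly to $A(K)_{\mathbb Q}$, so the kernel contains $2N-r$ independent homomorphisms.

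These define a surjection $J\times J^\gamma\to A^{2N-r}$ that kills $(x_P,x_{\gamma P})$. Apply Theorem 2 to the identity component of its kernel. The second alternative is excluded by hypothesis. ∎

## 6. Proof of Theorem 4

Let $S=\prod_\gamma X^\gamma$, and let $u:\prod_\gamma J^\gamma\to(A^N)^{\mathcal G}=A^{dN}$ be the homomorphism induced by the maps $f^\gamma$. Choose an ample symmetric $\mathbb Q$-line bundle on $A$, scaled so that $u^\dagger u\le1$. A real symmetric $dN\times dN$ matrix $\Pi$ defines a numerical class $D_\Pi$ on $S$, corresponding to $u^\dagger\Pi u$. This class depends linearly on $\Pi$.

Let $\mathcal K$ be the set of orthogonal projectors onto $\mathcal G$-stable subspaces $R\subset\mathbb R[\mathcal G]^N$ with $\dim R\cdot\dim A\ge d$. It is compact and semialgebraic over $\mathbb Q$.

**Each $D_\Pi$ with $\Pi\in\mathcal K$ is ample.** This class is represented by a semipositive form. Its kernel at each point is the common kernel of the $1$-forms in $W=R\otimes H^0(A_{\mathbb C},\Omega^1)$.

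Suppose $D_\Pi^{\dim Y}\cdot Y=0$ for a subvariety $Y$ of positive dimension. Then the form is degenerate at every smooth point of $Y$. On a small open subset of $Y$ where its rank is constant, there is a nonzero holomorphic vector field annihilated by $W$. An integral curve of this field contradicts the generality of $f$.

So all these intersection numbers are positive. The Nakai–Moishezon criterion for real classes [La, Theorem 2.3.18] shows that $D_\Pi$ is ample.

**The threshold.** By compactness there is a rational $\varepsilon\in(0,1/2]$ such that $D_\Pi-2\varepsilon\Theta_S$ is ample for all $\Pi\in\mathcal K$. Any such number serves in the theorem.

To compute one, search for $\varepsilon$ and finitely many rational symmetric matrices $\Pi_i$ with two properties:

- their convex hull contains $\mathcal K$, which is decidable by Tarski's theorem;
- each $D_{\Pi_i}-2\varepsilon\Theta_S$ has a very ample multiple, which can be verified in finite time when it is true.

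The search terminates because the ample cone is open and convex.

**The bound.** For $P\in X(K)$ let $z=(\gamma P)_\gamma$. The $dN$ coordinates of $u(x)$ lie in $A(K)_{\mathbb Q}$ and are permuted by $\mathcal G$. Their space of linear relations $R\subset\mathbb Q[\mathcal G]^N$ is therefore $\mathcal G$-stable, and it has dimension at least $dN-\operatorname{rank}A(K)$.

The orthogonal projector $\Pi$ onto $R$ is rational, lies in $\mathcal K$, and satisfies $\Pi u(x)=0$. Proposition 8, with $\pi=u^\dagger\Pi u$ and $|x|^2=d\,h(P)$, gives the stated bound. ∎

**Proposition 10.** *Let $n=N\dim A\ge2$, let $\mathcal L$ be very ample on $A^N$ over $k$, and let $\nu>d+d^2n^2/4$. Put $T=H^0(\mathcal L^{\otimes\nu})^{n-1}$. There is a nonempty Zariski open $U\subset T_{\mathbb C}^{\mathcal G}$ with the following property. If $t\in T(K)$ and $(\gamma t)_\gamma\in U$, then the zero locus $X_t$ is a smooth, geometrically connected curve of genus at least $2$, and $X_t\hookrightarrow A^N$ is general.*

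Such $t$ exist in abundance, because $T(K)$ is Zariski dense in $T_{\mathbb C}^{\mathcal G}$.

*Proof.* Bertini's theorem and adjunction give everything except generality.

Let $W$ be $\mathcal G$-stable with $\dim W\ge d$. For $I\subset\mathcal G$, let $W_I$ be its projection to $\Omega^I$. We claim that $\dim W_I\ge|I|$. Fix a basis of $\Omega$, and choose $\dim W$ coordinates on $\Omega^{\mathcal G}$ that are independent on $W$. Then $\dim W_I=\dim W_{\gamma I}$ is at least the number of chosen coordinates lying over $\gamma I$. Averaging over $\gamma$ gives $\dim W_I\ge|I|\dim W/d\ge|I|$.

Suppose that $W$ vanishes along a nonconstant arc in $\prod_\gamma X_{t_\gamma}$. Let $I\ne\emptyset$ index the nonconstant coordinates of the arc. After moving the base point, each of these coordinates is an immersion. Their $\nu$-jets are closed embeddings
$$\operatorname{Spec}\mathbb C[\zeta]/(\zeta^{\nu+1})\hookrightarrow A^N.$$

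For fixed $I$, consider the variety of all triples $(W,\text{jets},(t_\gamma))$ such that the jets are embeddings, are annihilated by $W_I$, and lie on the $X_{t_\gamma}$. We count parameters.

- The space $W$ contributes at most $d^2n^2/4$.
- The base points contribute $n|I|$.
- In exponential coordinates, each of the $\nu$ Taylor coefficients lies in the annihilator of $W_I$. Together they contribute at most $\nu(n-1)|I|$.
- The bundle $\mathcal L^{\otimes\nu}$ separates $\nu$-jets, so the jets impose $(\nu+1)(n-1)|I|$ independent linear conditions on $(t_\gamma)$.

The variety therefore has dimension at most $\dim T^{\mathcal G}+d^2n^2/4+|I|$. The $\nu$-dimensional group of reparametrizations of $\zeta$ acts freely on its fibres over $T^{\mathcal G}$. So its image in $T^{\mathcal G}$ is not dense. Remove the closures of these images for all $I$. ∎

## 7. Examples

### The curve of [GFP]

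The Jacobian of $y^2=x^6+x^4+x^2+1$ has an isogeny of degree $4$ to $E_0^2$, where $E_0:y^2=x^3+x^2+x+1$. The curve $E_0$ has rank $1$, minimal discriminant $-2^8$ and $j$-invariant $128$.

By [GFP], its Faltings height over $\mathbb Q$ is less than $-0.85$. Hence $h_F(E_0)<-0.85-\frac8{12}\log2<-1.31$. Faltings' isogeny inequality gives $h_F(J)<-2.62+\log2$, so $\Lambda<23.2$. The hyperelliptic case of Theorem 1 gives
$$\hat h(j(P))=4h(P)<93,$$
compared with $128.75$ in [GFP].

### A curve outside the Manin–Dem'janenko range

Let $K=\mathbb Q(i)$ and $c=(i-1)/2$. Consider
$$X:\quad y^2=(2i-1)(x^6+cx^4+cx^2+1).$$
It has the rational points $(\pm i,0)$.

**The Jacobian.** Put $q(u)=u(u^2-20u+200)$ and $E:y^2=q(u)$. This is a quadratic twist of $E_0$. It has no complex multiplication, since $j=128$. Expansion shows that
$$q\big((8i-4)x^2+6-2i\big)=(8i-4)^3(x^6+cx^4+cx^2+1).$$
So $X$ has a map of degree $2$ to $E$ over $K$. Composing it with $(x,y)\mapsto(1/x,y/x^3)$ gives a second, independent map. Thus $J$ has an isogeny of degree $4$ to $E^2$ over $K$, and again $\Lambda(X)<23.2$.

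**The rank of $E(K)$ is $2$.** The curve $E$ and its twist by $-1$ are $y^2=u(u^2\mp20u+200)$. We apply descent by $2$-isogeny over $\mathbb Q$ to each.

Real points have $u\ge0$, and the two curves contain $(5,25)$ and $(45,375)$ respectively. So in both cases the image of the descent map is $\{1,2,5,10\}$.

The isogenous curves are $y^2=u(u^2\pm10u-25)$. Their descent images lie in $\{\pm1,\pm5\}$ and contain $-1$. The class $5$ would require coprime integers $a,b$ with $5\big((a^2\pm b^2)^2-2b^4\big)$ a square. This is impossible, because $2$ is not a square modulo $5$.

Hence $2^{\rm rank}=4\cdot2/4$ for both curves, and $\operatorname{rank}E(K)=1+1=2$.

**The earlier criteria fail.** Suppose $E$ occurs with multiplicity $m$ in an abelian variety $A/K$. Then
$$\operatorname{rank}\operatorname{Hom}_K(J,A)=2m\le\operatorname{rank}A(K).$$
So (MD) fails for every $A$. By Proposition 7, (GP) and $(*)$ fail too. The classical Chabauty condition also fails, since $\operatorname{rank}J(K)=4>g$.

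**Corollary 3 applies.** Up to a rational factor, the invariant $I_2^5/\mathrm{disc}$ of the sextic is
$$\frac{(15+c^2)^5}{(c+1)^2(c-3)^6}.$$
Here $15+c^2=(30-i)/2$, $c+1=(1+i)/2$ and $c-3=-(1+i)(2-i)^2/2$. So the invariant has valuation $-12$ at $2-i$ and valuation $0$ at $2+i$. It therefore differs from its complex conjugate, and $X$ is not isomorphic over $\bar{\mathbb Q}$ to its conjugate curve.

Both curves have genus $2$, so they cover no common curve of genus at least $2$. Corollary 3, with $N=r=2$, gives
$$h(P)<2\cdot10^{20}\qquad\text{for all }P\in X(\mathbb Q(i)).$$
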